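\documentclass[12pt]{article}
\begin{document}

\begin{center}
{\Large \bf A unitarity limit on $\eta(1440)\to\eta'\pi\pi$
from $K^*\bar K$ rescattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
BES III observe no $\eta(1440)$ in $J/\Psi\to\gamma(\eta'\pi\pi)$.
This has been ascribed to an Adler zero in $K\bar K\to\eta'\pi$, entering a
triangle graph with real intermediate kaons.
Here the $K^*$ pole term of that graph is evaluated in full, with spin,
finite width and no cut-off.
It needs no Adler zero.
For any unitary $K\bar K\to\eta'\pi$ amplitude, its $\eta'\pi\pi$ rate is at
most about 0.4\% of the $K^*\bar K$ rate at 1440 MeV, and 0.2\% at 1475 MeV.
Real kaons would allow 10\% at 1440 MeV.
The same term gives an $\eta\pi\pi$ rate of roughly the observed size.
Terms without the $K^*$ pole are outside the limit, and $\eta'\pi\pi$ is a
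selective probe of them.
\end{abstract}

The BES III spectrum for $J/\Psi\to\gamma(\eta'\pi\pi)$ shows no peak at
$\eta(1440)$ \cite{BESIII}, although that resonance is well established in
$\eta\pi\pi$.
Bugg proposed a qualitative explanation \cite{Bugg}.
Kaon pairs from decays to $K^*\bar K$ and $\kappa\bar K$ rescatter through
$a_0(980)$, and an Adler zero weakens the transition to $\eta'\pi$.
He relied on the calculation of Anisovich et al.\ \cite{Anisovich}, in which
the intermediate kaons are real.

The graph, shown in Fig.~1, has been studied closely since then.
Its triangle singularity accounts for isospin violation in
$\eta(1405)\to3\pi$ \cite{Wu,Aceti}.
Refs.~\cite{Achasov,Du} include the $K^*$ width, Nakamura et al.\ impose
three-body unitarity \cite{Nakamura}, and Wang, Liu and Zhao examine how the
vertices shape the singularity \cite{Wang}.
To my knowledge none of this work gives a rate or a limit for $\eta'\pi\pi$.
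Meanwhile BES III have reported a significant coupling of $a_0(980)$ to
$\eta'\pi$ \cite{chic1}.
An explanation which does not require that channel to be weak is therefore
desirable.

\begin{figure}[htb]
\begin{center}
\setlength{\unitlength}{1mm}
\begin{picture}(90,40)
\put(0,22){\line(1,0){22}}
\put(22,22){\line(2,1){28}}
\put(22,22){\line(2,-1){28}}
\put(50,8){\line(0,1){28}}
\put(50,36){\line(1,0){20}}
\put(50,8){\line(4,1){20}}
\put(50,8){\line(4,-1){20}}
\put(50,8){\circle*{3}}
\put(1,24){$\eta(1440)$}
\put(29,31){$K^*$}
\put(30,9){$\bar K$}
\put(52,21){$K$}
\put(72,35){$\pi$}
\put(72,12){$\eta,\ \eta'$}
\put(72,2){$\pi$}
\end{picture}
\caption{The rescattering graph. The blob is the full on-shell S-wave
amplitude.}
\end{center}
\end{figure}

For the $K^*$ pole, unitarity is enough.
Label the $I=1$ S-wave channels $\eta\pi$, $K\bar K$ and $\eta'\pi$ by 1, 2
and 3, and let $S_{jl}$ be their S-matrix.
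At total mass $M$, the result derived below is
\begin{equation}
\Gamma(\eta'\pi\pi)\le\epsilon(M)\,\max|S_{32}|^2\;\Gamma(K^*\bar K)
\le\epsilon(M)\,\Gamma(K^*\bar K).
\label{limit}
\end{equation}
The function $\epsilon$, given in Eq.~(\ref{eps}), depends only on masses and
the $K^*$ width.
It is 0.4\% at 1440 MeV and 0.2\% at 1475 MeV.
The limit applies to Fig.~1 with the source of Eq.~(\ref{source}).
As in the usual treatment of this graph, the rescattering amplitude is taken
on shell, and later interactions with the spectator pion are omitted.

Let $m$ be the kaon mass and $\mu=m_*^2-i\gamma$ the $K^*$ pole, with
$\gamma=m_*\Gamma_*$.
In the $\eta(1440)$ rest frame the spectator pion has energy $E$ and momentum
$\vec p$.
The rescattering pair has mass squared $s=M^2+m_\pi^2-2ME$ and phase space
$\rho_j=2k_j/\sqrt s$, where $k_j$ is the momentum in its own rest frame.
Write $k$ for $k_2$.
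On the pole, the $K^*$ and $\bar K$ have energies and momentum
\[
E_*=\frac{M^2+\mu-m^2}{2M},\qquad E_K=M-E_*,\qquad k_*=\sqrt{E_K^2-m^2}.
\]

Only helicity 0 of the $K^*$ contributes.
For $K^*$ momentum $\vec\ell$, its polarisation vector is
$(k_*,E_*\vec\ell/k_*)/\sqrt\mu$.
Contracting this with the two P-wave vertices gives the $K\bar K\pi$ amplitude
\begin{equation}
A=\frac{N}{\mu-t}+(t\leftrightarrow u),\qquad
N=\frac{4M}{\mu}\left(Ek_*^2-E_*\,\vec p\cdot\vec\ell\,\right).
\label{source}
\end{equation}
Here $t$ and $u$ are the two $K\pi$ masses squared, and the plus sign follows
from G-parity.
Coupling constants are dropped, since they cancel in Eq.~(\ref{limit}).

Eq.~(\ref{source}) is what is meant here by the pole term.
It has the exact residue, and it is the only numerator of the form
$c_1E+c_2\,\vec p\cdot\vec\ell$ which does.
A term in $\vec\ell^{\;2}-k_*^2$ would cancel the $K^*$ propagator and act as
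a contact interaction.
Such terms are discussed later.

With four-momenta $P$ for $\eta(1440)$ and $p_\pi$ for the spectator, the loop
is
\begin{equation}
G(s)=\frac1\pi\int\frac{d^4\ell}{i\pi^2}\,
\frac{N}{[\mu-\ell^2][m^2-(P-\ell)^2][m^2-(\ell-p_\pi)^2]}.
\end{equation}
It converges without a form factor.
The normalisation makes its $K\bar K$ cut equal to $i\rho_2$ times the S-wave
projection of $N/(\mu-t)$.
Adding the charge conjugate graph, the amplitude for channel $j$ is
$F_j=2T_{j2}G$, where $S_{jl}=\delta_{jl}+2i\sqrt{\rho_j\rho_l}\,T_{jl}$.

Give the three denominators Feynman weights $(1-x)y$, $1-y$ and $xy$.
The shift of the loop momentum replaces $\vec\ell$ by $xy\,\vec p$, so
\begin{eqnarray}
G&=&\frac{4M}{\pi\mu}\int_0^1dx\,\left[Ek_*^2I_1-xE_*p^2I_2\right],
\label{feyn}\\
I_n&=&\int_0^1\frac{y^n\,dy}{W^2y^2-2Uy+m^2},
\end{eqnarray}
where $W^2=(M-xE)^2-x^2p^2$ and $U=(1-x)ME_K+xs/2$.
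Define
\[
Q=U^2-m^2W^2,\quad m_x^2=W^2-2U+m^2,\quad y_0=\frac U{W^2},\quad
L=\ln\frac{m_x^2}{m^2}.
\]
The $y$ integrals are elementary:
\begin{eqnarray}
I_0&=&\frac{i\pi-\chi}{\sqrt Q},\qquad
\chi=\ln\frac{U-m^2+\sqrt Q}{m\,m_x},\label{I0}\\
I_1&=&y_0I_0+\frac L{2W^2},\qquad
I_2=\left(y_0^2+\frac Q{W^4}\right)I_0+\frac{1+y_0L}{W^2}.
\end{eqnarray}
The $K^*$ width makes ${\rm Im}\,Q>0$ for $x<1$, and $\sqrt Q$ is taken in the
first quadrant.

Now write $G=G_1+G_2$, where $G_1$ comes from the $i\pi$ in Eq.~(\ref{I0}) and
$G_2$ is Eq.~(\ref{feyn}) with that $i\pi$ deleted.
Since $(U-m^2)^2-Q=m^2m_x^2$, the ratio $\chi/\sqrt Q$ is even in $\sqrt Q$.
Hence $G_2$ is smooth, and both thresholds and the triangle singularity are in
$G_1$.
Separating a regular part in this way is familiar from effective field theory
\cite{Goity,Gasser}.

The term $G_1$ can be integrated exactly.
Put $W\cosh\xi=M-xE$ and $W\sinh\xi=xp$.
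Then $d\xi=Mp\,dx/W^2$, and $\xi$ runs from 0 to $\xi_1$, with
$\cosh\xi_1=(M-E)/\sqrt s$.
With $e=U/W$ and $v=\sqrt{e^2-m^2}$,
\begin{equation}
G_1=\frac{4i}{\mu p}\int_0^{\xi_1}\frac{d\xi}{v}
\left[Ek_*^2\,e-E_*p\,(e^2+v^2)\sinh\xi\right].
\label{xi}
\end{equation}
Because $U$ is linear in $x$, $e$ is a linear combination of $\cosh\xi$ and
$\sinh\xi$.
Therefore $e''=e$ and $e\sinh\xi=e'\cosh\xi-e'(0)$, which give
\begin{equation}
\frac ev=\frac d{d\xi}\ln(e'+v),\qquad
\frac{e^2+v^2}v\sinh\xi=\frac d{d\xi}(v\cosh\xi)-e'(0)\,\frac ev .
\label{ident}
\end{equation}
At the two ends, $(e,v)$ equals $(E_K,k_*)$ and $(\sqrt s/2,k)$.
The change in $e'$ between them is
\begin{equation}
q=\left(E_K+\frac{\sqrt s}2\right)\tanh\frac{\xi_1}2
=\frac{(E_K+\sqrt s/2)\,p}{M-E+\sqrt s}.
\end{equation}
Also $v^2-e'^2$ is constant.
It follows that $e'(0)=(k^2-k_*^2-q^2)/2q$ and
\[
\frac{k+e'(\xi_1)}{k_*+e'(0)}=\frac{k_*-e'(0)}{k-e'(\xi_1)}
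=\frac{k+k_*+q}{k+k_*-q}.
\]
The logarithm of this ratio is the relativistic counterpart of the standard
non-relativistic triangle \cite{Guo}.
Write it as $2zf$, with $z=q/(k+k_*)$ and $f=z^{-1}\,{\rm artanh}\,z$, on the
branch where $f=1$ at $p=0$.
Eqs.~(\ref{xi}) and (\ref{ident}) then give
\begin{equation}
G_1=\frac{4i}\mu\left\{\frac{2Ek_*^2zf}p
-E_*\left[qzf+k(\cosh\xi_1-1)-(k-k_*)(f-1)\right]\right\}.
\label{closed}
\end{equation}

This formula shows why $\eta'\pi\pi$ is small.
Its only logarithmic singularity is at $k+k_*=q$.
For a stable $K^*$ this requires $\sqrt s\le1.03$ GeV, whatever the value of
$M$ \cite{Guo}, whereas $\eta'\pi$ opens at 1.096 GeV.
Away from the singularity, each term carries a factor $k_*^2$ or $p^2$.
Roughly,
\[
G_1\simeq\frac{4i}\mu\,\frac{Ek_*^2-E_*p^2/4}{k+k_*}.
\]
The $K^*\bar K$ threshold is close, so $k_*$ is small.
Producing $\eta'\pi$ leaves little energy for the spectator, so $p$ is small.
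The two terms also tend to cancel.

To obtain rates, integrate over the Dalitz plots, omitting a factor common to
all channels.
On the pole of a narrow $K^*$, $N=2(s-s_0)$, where $s_0$ is the centre of the
$K^*$ band.
The band has half-length $\delta=2Mk_0p_0/m_*$, where $k_0$ and $p_0$ are the
decay momenta for $\eta(1440)\to K^*\bar K$ and $K^*\to K\pi$ at the real mass
$m_*$.
The two bands give the usual quasi-two-body width,
\begin{equation}
\Gamma(K^*\bar K)=\frac{2\pi}\gamma\int_{-\delta}^{\delta}4w^2\,dw
=\frac{16\pi\delta^3}{3\gamma}.
\label{norm}
\end{equation}
In $\eta'\pi\pi$ either pion may be the spectator.
At fixed $s$, the other $\eta'\pi$ mass squared $s'$ covers a range
$2Mp\rho_3$.
Hence
\begin{eqnarray}
\Gamma(\eta'\pi\pi)&=&\frac12\int ds\,ds'\,|F_3(s)+F_3(s')|^2\nonumber\\
&\le&4M\int ds\;p\,\rho_3|F_3|^2
=4M\int ds\;\frac p{\rho_2}\,|S_{32}|^2|G|^2 .
\end{eqnarray}
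Unitarity requires $|S_{32}|\le1$.
Using $|ds|=2Mp\,dp/E$ and dividing by Eq.~(\ref{norm}) proves
Eq.~(\ref{limit}), with
\begin{equation}
\epsilon(M)=\frac{3\gamma M^2}{2\pi\delta^3}\int_0^{p_{\max}}dp\;
\frac{p^2|G|^2}{E\rho_2}.
\label{eps}
\end{equation}
Here $p_{\max}$ is the spectator momentum at the $\eta'\pi$ threshold.
Unitarity alone cannot improve this limit by more than a factor 2.
To see this, take $|S_{32}|=1$ with the phase which makes $F_3$ positive.
The interference is then constructive, and the rate is at least half the
limit.

Table 1 uses $m=0.4957$, $m_\pi=0.138$ and $m_{\eta'}=0.9578$ GeV, and
$\mu=0.800-0.045i$ GeV$^2$.
All numbers in this note were evaluated by hand, and the integrals are ordinary
quadratures rather than rigorous enclosures.
The term $G_1$ comes from Eq.~(\ref{closed}).
The smaller term $G_2$ comes from Simpson's rule in $x$, with interpolation of
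its slowly varying integrals.
For example, in the first row the regular parts of $\int I_1dx$ and
$\int xI_2dx$ are $-0.95-0.03i$ and $0.07-0.01i$ GeV$^{-2}$.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|ccccc|c}
\hline
&\multicolumn{5}{c|}{$M=1440$ MeV}&1475 MeV\\
$p/p_{\max}$&$s$ (GeV$^2$)&$G_1$&$G_2$&$|G|$&$|G_{\rm cut}|$&$|G|$\\
\hline
1  &1.201&$-55-106i$&$-32-11i$&146&725&136\\
7/8&1.289&$-43-58i$ &$-25-10i$&96 &576&92\\
3/4&1.374&$-35-26i$ &$-19-9i$ &65 &301&69\\
5/8&1.455&$-30-3i$  &$-15-8i$ &46 &160&59\\
1/2&1.529&$-25+12i$ &$-13-7i$ &38 &107&56\\
1/4&1.648&$-19+29i$ &$-9-6i$  &36 &72 &55\\
0  &1.695&$-17+33i$ &$-8-5i$  &37 &65 &54\\
\hline
\end{tabular}
\caption{The loop over the $\eta'\pi$ range, in units of $10^{-3}$ and to
about $\pm2$ units. The values of $p_{\max}$ are 0.277 and 0.307 GeV/c.
$G_{\rm cut}$ keeps only real kaons.}
\end{center}
\end{table}

At 1440 and 1475 MeV, the prefactor in Eq.~(\ref{eps}) is 9.38 and 4.02
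GeV$^{-2}$.
Simpson's rule gives $4.0\times10^{-4}$ and $5.0\times10^{-4}$ GeV$^2$ for the
integral, and the trapezoidal rule gives about 10\% more.
Thus
\begin{equation}
\epsilon(1440)\simeq0.4\%,\qquad\epsilon(1475)\simeq0.2\%.
\end{equation}

The approximation of real kaons hides this suppression.
Keeping only the $K\bar K$ cut replaces $G$ by
$G_{\rm cut}=[G_1(k)-G_1(-k)]/2$.
The second term has a singularity at $k=k_*+q$, the upper end of the $K^*$
band.
For $M=1440$ MeV this is near $\sqrt s=1.15$ GeV, inside the $\eta'\pi$ range.
In the full graph the dispersive part cancels it, a well known feature of
rescattering \cite{Aitchison}.
Table 1 shows how large the effect is here.
With $G_{\rm cut}$, Eq.~(\ref{eps}) gives 10\%, nearly 30 times too much.
Some suppression of $K\bar K\to\eta'\pi$ then appears to be necessary.

The pole term is not small in $\eta\pi\pi$, because the $a_0(980)$ lies beside
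the triangle singularity.
At $M=1440$ MeV, $|G|\simeq0.5$, 0.6, 1.1, 0.4 and 0.2 for $k=0.2i$, $0.1i$,
0, 0.1 and 0.2 GeV/c.
For an estimate, take the Flatt\'e form
\begin{equation}
T_{12}=T_{32}=\frac{g^2}{4m^2-s-ig^2(\rho_1+\rho_2)},\qquad
g^2=0.16\ {\rm GeV}^2.
\label{flatte}
\end{equation}
The coupling is close to those of Ref.~\cite{a0980}, but $\eta'\pi$ is given
full strength and no Adler zero.
Neglecting interference between the two pion pairings, the $\eta\pi\pi$ rate is
about 0.2 of $\Gamma(K^*\bar K)$.
The measured ratio of $\eta\pi\pi$ to $K\bar K\pi$ is 0.13--0.22, from the
values quoted in Ref.~\cite{Nakamura}.
The same amplitude has $|S_{32}|^2$ no larger than about 0.07, and gives
$\eta'\pi\pi/\eta\pi\pi\simeq5\times10^{-4}$.
One convergent graph therefore reproduces both the presence of $\eta\pi\pi$ and
the absence of $\eta'\pi\pi$.

For comparison with BES III, assign the whole branching fraction
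$2.8\times10^{-3}$ for $J/\Psi\to\gamma\eta(1440)\to\gamma K\bar K\pi$ to
$K^*\bar K$, and use $\epsilon$ at 1440 MeV.
The limit for $\gamma\eta'\pi^+\pi^-$ is then about $7\times10^{-6}$.
At the efficiency for $X(1835)$, this is some 110 events in the sample of
Ref.~\cite{BESIII}, half the yield of its small peak at 1.52 GeV.
Reaching it would need maximal conversion of $K\bar K$ to $\eta'\pi$ throughout
the range.
Eq.~(\ref{flatte}) gives fewer than 10 events.

The limit does not cover terms without the $K^*$ pole.
These include $\kappa\bar K$, direct production of $a_0\pi$, and the changes
made to Eq.~(\ref{source}) by form factors or a different off-shell numerator.
They need not be small.
At $p=0$, for instance, the undamped transverse projector used in
Refs.~\cite{Achasov,Du} gives a numerator about nine times $N$.
If such terms alone give an $\eta'\pi\pi$ rate $\Gamma_s$, the triangle
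inequality extends Eq.~(\ref{limit}) to
\begin{equation}
\sqrt{\Gamma(\eta'\pi\pi)}\le\sqrt{\epsilon\,\Gamma(K^*\bar K)}+\sqrt{\Gamma_s}.
\end{equation}
Unitarity of the two-body amplitude cannot bound $\Gamma_s$, since these terms
have free couplings.

Their effect can, however, be estimated.
Direct production of $a_0\pi$ corresponds to constant $G$.
Eq.~(\ref{flatte}) then gives $\eta'\pi\pi/\eta\pi\pi\simeq2\%$, again without
interference, which is about 40 times the ratio for the $K^*$ pole.
The $\kappa\bar K$ graph is $\pi^{-1}\int I_1dx$, with
$\sqrt\mu\simeq0.65-0.28i$ GeV.
Its modulus is about 1.1, 1.4, 1.0 and 0.7 at $s=0.82$, 0.98, 1.20 and 1.70
GeV$^2$, so it behaves much like a constant.
It is for these terms that Bugg's Adler zero matters.
A factor $(s-m_{\eta'}^2)/(s-m_\eta^2)$ in $T_{32}/T_{12}$ lowers their
$\eta'\pi\pi$ rate by a factor of 3 to 10.

A partial wave analysis of $\eta'\pi\pi$ below 1.55 GeV in the full BES III
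sample would test this picture.
A $0^-$ signal well above Eq.~(\ref{limit}) would reveal production beyond the
$K^*$ pole graph.
This is hard to establish in $\eta\pi\pi$, where the triangle and direct
production both peak at $a_0(980)$.

Finally, Eq.~(\ref{limit}) holds at each $M$ separately, and the amplitude for
producing $K^*\bar K$ cancels from it.
It is unaffected by the running mass discussed in Ref.~\cite{Bugg}, and by
whether $\eta(1405)$ and $\eta(1475)$ are one state or two.
Within about one $K^*$ width of the $K^*\bar K$ threshold, Eq.~(\ref{norm})
should be replaced by the integral of $|A|^2$ over the Dalitz plot.
The rest of the derivation is unchanged.

\end{document}
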